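\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Lg}{lg}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\lne}{|\log\epsilon|}

\title{Gromov-Hausdorff stable subsets of the cut locus,\\ with the optimal H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how stable a pruned cut locus can be when the ambient space itself is perturbed. We introduce the graded cut locus $\cut_\lambda^\alpha(K)$ of a closed subset $K$ of a Riemannian manifold, or an Alexandrov space, with curvature at least $-1$. It is a compact subset of the medial axis and is homotopy equivalent to the set of points at distance at least $\alpha$ from $K$. Suppose that $\alpha$ is a regular value of the distance to $K$ and that the pair $(X,K)$ moves by $\eps$ in the Gromov-Hausdorff sense, keeping the curvature bound. Then the graded cut locus moves by $O(\eps\lne^{3/2})$, and its geodesic distances change by $O(\eps^{2/3}\lne^2)$. The constants do not depend on the dimension, and collapse is allowed. The same accuracy is reached in cubic time from the distance matrix of any finite $\eps$-approximation. The exponent $\frac23$ is optimal among all prunings that preserve the homotopy type, already for the cut locus of a point on a smooth surface. Under a lower bound on the Ricci curvature alone, no such pruning has any modulus of continuity.
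\end{abstract}

\section*{\textit{Part I: Introduction, motivation and overview of the results}}

\section{Introduction}

Let $K$ be a closed subset of a complete Riemannian manifold $X$. The \emph{medial axis} $\ax(K)$ consists of the points that are joined to $K$ by more than one shortest path. When $K$ is a point or a smooth closed submanifold, its closure is the \emph{cut locus} of $K$. The medial axis has the homotopy type of the complement $K^c$ \cite{L,ACNS}, but an arbitrarily small perturbation can give it long new branches. It therefore has to be pruned before it can be computed from approximate data.

For $X=\R^n$, Lieutier and Wintraecken \cite{LW} showed that pruning can stabilize even the intrinsic geometry. When $K$ moves by $\eps$, their $(\lambda,\alpha)$-medial axis moves by $O(\eps^{1/2})$, and its geodesic distances change by $O(\eps^{1/4})$. They asked which exponents the best filtration can achieve. They also named two goals behind their work: the stability of the cut locus, and the computability of the medial axis.

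For the cut locus the object that is perturbed is the metric. If the metric is known through approximate distances, we may not be given a continuous map between the true space and the approximate one. The two need not even have the same dimension. In this paper we prove stability in this generality, find the optimal exponent, and give an algorithm that attains it.

\section{The $\lambda$-medial axis in a curved space}

Fix $\kappa\in\{0,1\}$. Put $\sn t=t$ if $\kappa=0$ and $\sn t=\sinh t$ if $\kappa=1$, and let $\cs=\sn'$. An \emph{Alexandrov pair} $(X,K)$ consists of a complete finite-dimensional Alexandrov space $X$ with curvature at least $-\kappa$, and a non-empty closed subset $K$ with bounded complement. The reader may think of $X$ as a complete Riemannian manifold with sectional curvature at least $-\kappa$. We write $R(x)=d(x,K)$ and, for $x\notin K$,
\[
v(x)=\limsup_{y\to x}\frac{(R(y)-R(x))_+}{d(x,y)}\in[0,1],
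\qquad
\sn\F(x)=\sn R(x)\,\sqrt{1-v(x)^2}.
\]
Thus $v$ is the norm of the generalized gradient of $R$, and the \emph{critical points} are its zeros. We set
\[
\ax(K)=\{v<1\},\qquad \ax_\lambda(K)=\{\F\ge\lambda\}.
\]
On a manifold the first set is the medial axis described above. In $\R^n$, with $\kappa=0$, the second is the $\lambda$-medial axis of Chazal and Lieutier \cite{CL}.

For a closed set $A\subset X$, let $d_A(a_1,a_2)\in[0,\infty]$ be the infimum of the lengths of the paths in $A$ from $a_1$ to $a_2$. The Gromov-Hausdorff distance $d_{GH}$ between pruned cut loci always refers to these intrinsic metrics. As in \cite{LW}, we normalize $d_{GH}$ as the infimum of the distortions of surjective relations.

\section{Overview of results}

We define a filtration $\cut_\lambda^\alpha(K)$ of the medial axis that lies, away from $K$, between $\ax_{2\lambda}(K)$ and $\ax_\lambda(K)$. The table shows how much its geodesic distances can change under a perturbation of size $\eps$. It also shows the change that every homotopy-preserving pruning must suffer in the worst case.

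\begin{center}
\begin{tabular}{lll}
\hline
Perturbation & Upper bound & Lower bound, any pruning\\
\hline
Gromov-Hausdorff, $\sec\ge-1$ & $\eps^{2/3}\lne^2$ & $\eps^{2/3}$\\
$C^0$ on the metric or Hausdorff on $K$, $\sec\ge-1$ & $\eps\lne^3$ & $\eps$ (by scaling)\\
Gromov-Hausdorff, $\Ric\ge-1$ & none & a positive constant\\
\hline
\end{tabular}
\end{center}

The first line is the main result. It identifies the optimal H\"older exponent, although a logarithmic factor separates the two bounds. The third line shows that the curvature hypothesis cannot be weakened to a Ricci bound.

\section{Motivation}

\subsection{Computing from distances}

The output of a numerical procedure on a manifold is often a finite set of points with approximate mutual distances. Such a set has no tangent spaces, no gradient flow and no cut locus of its own. We define the graded cut locus by inequalities between distances, and the amount by which these fail can be evaluated in any metric space. This leads to an algorithm whose input is a distance matrix.

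\subsection{Motivation from geometry: limits of manifolds}

Closed $n$-manifolds with $\sec\ge-1$ and bounded diameter subconverge to Alexandrov spaces, possibly of lower dimension \cite{BGP}. One would like to know whether cut loci follow. In an Alexandrov space the distance to a point has no critical point in a small punctured ball around that point. Hence Theorem \ref{thm:stab} applies to every such sequence of pointed manifolds whose limit is not a point, for all small $\alpha$. The graded cut loci converge to that of the limit, together with their geodesic distances and at an explicit rate.

\section{Overview of earlier stability results}

Buchner \cite{B} and Wall \cite{W} proved that the cut locus of a generic metric is structurally stable under smooth perturbations. Hausdorff continuity under $C^2$ perturbations is due to Albano \cite{A}, to Bhowmick, Itoh and Prasad \cite{BIP}, and to Bhowmick \cite{Bh}. Kou\v{r}imsk\'a, Lieutier and Wintraecken \cite{KLW} obtained a Lipschitz bound for Euclidean medial axes under ambient diffeomorphisms. These results require control of derivatives of the perturbation.

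Rough perturbations of $K$ in a fixed Euclidean space are treated in \cite{CL,LW}. G\'en\'erau, Oudet and Velichkov \cite{GOV} defined a $\lambda$-cut locus on a fixed manifold and approximated it variationally.

When the ambient space varies, the closest result we know is Petrunin's theorem that the intrinsic metrics of extremal subsets converge in the absence of collapse \cite{P1}. The exponent $\frac23$ also occurs in the work of Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN}. There, two-sided curvature bounds and an injectivity radius bound turn Gromov-Hausdorff closeness into a nearly isometric diffeomorphism. No such map exists in our setting.

\section{Contributions: the stability of the graded cut locus}

\subsection{The definition}

Let $0<\lambda\le\alpha/4$. Put
\[
\Lg r=\log(e+1/r),\qquad \omega(r)=(\Lg r)^{-1/2},\qquad
\sigma(t,\xi)=\Big(1-\frac{\sn^2\xi}{\sn^2t}\Big)^{-1/2}.
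\]
For $a,b\ge\alpha$ define $W(a,b)=0$ if $b\le a$, and otherwise
\begin{equation}\label{eq:W}
W(a,b)=\int_a^b\sigma\big(t,\lambda+\lambda\,\omega(b-a)\big)\,dt .
\end{equation}

\begin{definition}
Let $K$ be a non-empty closed subset of a metric space $X$, with $R$ bounded, and let $\bar R=\max(R,\alpha)$. The \emph{defect} of a point $x$ is
\[
G(x)=(\alpha-R(x))_+ +\sup_{y\in X}\big[W(\bar R(x),\bar R(y))-d(x,y)\big]\ \ge 0 .
\]
The \emph{graded cut locus} is $\cut_\lambda^\alpha(K)=\{G=0\}$.
\end{definition}

In words, $x$ is kept if $R(x)\ge\alpha$ and one must travel at least $W(R(x),b)$ from $x$ to reach distance $b$ from $K$. With $\omega$ replaced by $0$ this would describe $\ax_\lambda(K)\cap\{R\ge\alpha\}$. The grading by $\omega$ lets the pruning parameter grow slowly from $\lambda$ towards $2\lambda$ with the scale $b-a$.

\begin{theorem}\label{thm:top}
For every Alexandrov pair, $\cut_\lambda^\alpha(K)$ is compact, shrinks as $\lambda$ or $\alpha$ grows, and satisfies
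\[
\ax_{2\lambda}(K)\cap\{R\ge\alpha\}\ \subset\ \cut_\lambda^\alpha(K)\ \subset\ \ax_\lambda(K).
\]
In particular these sets exhaust $\ax(K)$. The inclusion of $\cut_\lambda^\alpha(K)$ in $\{R\ge\alpha\}$ is a homotopy equivalence. So is its inclusion in $K^c$, if there is no critical point with $0<R\le\alpha$.
\end{theorem}

\subsection{Stability}

The set $\{R\ge\alpha\}$ can itself jump when $\alpha$ is a critical value. We exclude this case.

\begin{assumption}\label{ass}
$(X,K)$ is an Alexandrov pair with $\alpha\le\max R\le R_{\max}$. For some $\mu\in(0,1]$ and $0<w\le\min(1,\alpha/2)$, we have $v\ge\mu$ on $\{|R-\alpha|\le w\}$.
\end{assumption}

Since $v$ is lower semicontinuous, such $\mu$ and $w$ exist exactly when $\alpha$ is a regular value of $R$. If $K$ is a point of a closed manifold, any $\alpha$ below the injectivity radius at that point will do. \emph{Throughout the paper, $C$, $C_i$ and $\eps_0$ denote positive constants that depend only on $\lambda,\alpha,\mu,w$ and $R_{\max}$.} We abbreviate $A=\cut_\lambda^\alpha(K)$, and use primes or subscripts for the objects attached to a second pair.

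An \emph{$\eps$-relation} between $(X,K)$ and a metric pair $(Y,K_Y)$ is a relation $\sim$ that projects onto both $X$ and $Y$ and satisfies
\[
|d(x_1,x_2)-d(y_1,y_2)|\le\eps,\qquad |R(x_1)-R_Y(y_1)|\le\eps
\qquad\text{whenever } x_i\sim y_i .
\]
The second condition follows from the first if $\sim$ restricts to a surjective relation between $K$ and $K_Y$. We say that $a\in X$ is \emph{$r$-close} to $y\in Y$ if $d(a,x)\le r$ for some $x\sim y$.

\begin{theorem}\label{thm:stab}
Let $(X,K)$ satisfy Assumption \ref{ass}, and let it be $\eps$-related to an Alexandrov pair $(X',K')$, where $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(1)] Being $C\eps\lne^{3/2}$-close is a surjective relation between $A$ and $A'$.
\item[(2)] If $a_i\in A$ is $\eps\lne^2$-close to $a_i'\in A'$ for $i=1,2$, then $d_A(a_1,a_2)$ and $d_{A'}(a_1',a_2')$ are both infinite, or
\[
|d_A(a_1,a_2)-d_{A'}(a_1',a_2')|\le C\,\big(1+d_A(a_1,a_2)\big)\,\eps^{2/3}\lne^2 .
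\]
\item[(3)] If $\{R\ge\alpha\}$ is connected, then $A$ has finite geodesic diameter $D$, and
\[
d_{GH}(A,A')\le C(1+D)\,\eps^{2/3}\lne^2 .
\]
If moreover $\sim$ is a $(1+\eps)$-bi-Lipschitz bijection, then $d_{GH}(A,A')\le C(1+D)\,\eps\lne^3$.
\end{enumerate}
\end{theorem}

The last clause covers $C^0$ perturbations of the metric tensor that keep the curvature bound. It also covers Hausdorff perturbations of $K$ in $\R^n$, where both exponents of \cite{LW} are thus raised to $1$, up to logarithms, for the new filtration.

\subsection{Reconstruction}

Let $(Y,K_Y)$ be any metric pair that is $\eps$-related to $(X,K)$, and let $G_Y$ be its defect. Put
\[
\rho=\eps^{2/3}\lne^{1/2},\qquad
Z(y,y')=\{z\in Y\mid d(y,z)+d(z,y')\le d(y,y')+3\eps\}.
\]
A weighted graph is \emph{admissible} if it has the following properties.
\begin{itemize}
\item Its vertex set $V$ satisfies $\{G_Y\le5\eps\}\subset V\subset\{G_Y\le6\eps\}$.
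\item Distinct vertices $y,y'$ are adjacent if $\sup_{Z(y,y')}G_Y\le\rho$, and are not adjacent if $\sup_{Z(y,y')}G_Y>2\rho$.
\item The edge $yy'$ has weight $d(y,y')+\eps$.
\end{itemize}
We write $\hat d$ for its shortest path distance.

\begin{theorem}\label{thm:rec}
Let $(X,K)$ satisfy Assumption \ref{ass}, and let $0<\eps\le\eps_0$. For every admissible graph, conclusions (1) and (2) of Theorem \ref{thm:stab} hold with $(V,\hat d)$ in place of $(A',d_{A'})$.
\end{theorem}

If $Y$ has $N$ points, then $G_Y$ is obtained from $O(N^2)$ evaluations of elementary functions, since the integral \eqref{eq:W} has a closed form. The graph and all its distances then take $O(N^3)$ operations. Because of the slack in the thresholds, it suffices to know $G_Y$ to within a fixed fraction of $\eps$. For rational input this is an ordinary finite algorithm, with a guaranteed error on the intrinsic metric.

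\subsection{Optimality}

Call a subset of $\ax(K)$ a \emph{pruning} if its inclusion in $\ax(K)$ is a homotopy equivalence.

\begin{theorem}\label{thm:opt}
Let $n\ge2$. There is $c_0>0$ such that, for every small $\eps$, there are smooth metrics $g,g'$ on $\R P^n$ with $\sec\ge0$, and a point $p$, with the following properties. For $K=\{p\}$ the identity is an $\eps$-relation, and both pairs satisfy Assumption \ref{ass} with $\alpha=\frac12$, $w=\frac14$ and $\mu=R_{\max}=1$. Any pruning $P$ for $g$ and any pruning $P'$ for $g'$ satisfy
\[
d_{GH}(P,P')\ge c_0\,\eps^{2/3}.
\]
\end{theorem}

One finite metric space approximates both manifolds, so no algorithm can improve the exponent of Theorem \ref{thm:rec} either.

\begin{theorem}\label{thm:ric}
There are smooth metrics $g_j,g_j'$ on $S^3\times S^1$ and a closed set $K$ with the following properties. The Ricci curvatures and volumes are uniformly bounded below, and the diameters are uniformly bounded above. The identity is an $\eps_j$-relation with $\eps_j\to0$, and $v=1$ on $\{0<R<1\}$ for all the metrics. Yet any prunings $P_j$ for $g_j$ and $P_j'$ for $g_j'$ satisfy $d_{GH}(P_j,P_j')\ge1$.
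\end{theorem}

\subsection{Method}

As in \cite{LW}, we bring paths into the pruned set by pushing them along the gradient flow of $R$. The defect measures the failure of an inequality of the kind found in Ekeland's variational principle \cite{E}, and is Lipschitz in all the data. The grading makes it decrease along the flow at an almost constant rate.

The main difficulty is that a path cannot be carried from $X$ to $X'$. We can only carry $N$ of its points and join them by geodesics, which costs $N\eps$ in length. For an arbitrary path the resulting polygon strays from the pruned set by $1/N$, and the best balance is $\eps^{1/2}$. We show that for a \emph{shortest} path the $N$ points can be chosen so that the polygon strays by only about $1/N^2$. The balance is then $\eps^{2/3}$.

The starting point is the argument behind the generalized Lieberman lemma \cite[\S2.3]{P2}, which shows that $R$ is semiconcave along a shortest path in $A$. We then prove, by an induction on scales, that the second derivative of this one function controls how much the path bends in every direction.

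\section{Future work}

We do not know whether the logarithms in Theorem \ref{thm:stab} can be removed by another choice of filtration. It would also be interesting to decide whether Theorem \ref{thm:ric} has a counterpart in which the limit is a smooth manifold of the same dimension. In our example the limit is singular along the cut locus.

\section*{\textit{Part II: Technical statements and proofs}}

\section{Definitions and previous work}

We use the following facts about an Alexandrov pair; see \cite{BGP} and \cite[\S\S1--2]{P2}. The space $X$ is proper and geodesic. Put $c=\coth(\alpha/4)\ge1$.

\paragraph{Comparison.} At a point $x$, the three comparison angles in the hyperbolic plane formed by three other points have sum at most $2\pi$. The function $v$ is lower semicontinuous on $K^c$, and $R''\le c$ along unit speed geodesics in $\{R>\alpha/4\}$. Along any unit speed geodesic, $(R^2/2)''\le1$ if $\kappa=0$, and $(\cosh R)''\le\cosh R$ if $\kappa=1$. Hence, for $x\notin K$ and $r=d(x,y)$,
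\begin{equation}\label{eq:comp}
\begin{aligned}
R(y)^2&\le R(x)^2+2v(x)R(x)\,r+r^2 &&(\kappa=0),\\
\cosh R(y)&\le\cosh R(x)\cosh r+v(x)\sinh R(x)\sinh r &&(\kappa=1).
\end{aligned}
\end{equation}

\paragraph{The flow.} The gradient flow $\Phi_t$ of $R$, for $t\ge0$, is a continuous semiflow on $K^c$. Its trajectories $x_t=\Phi_t(x)$ are $1$-Lipschitz. For almost every $t$ their speed is $v(x_t)$, and $\frac{d}{dt}R(x_t)=v(x_t)^2$.

\paragraph{Pushing a path.} Let $\beta$ be a unit speed path in $\{R\ge\alpha/2\}$, and let $\tau\ge0$ be a Lipschitz function of its parameter. By \cite[Lemma 2.2.1]{P2}, the path $\beta^\tau(s)=\Phi_{\tau(s)}(\beta(s))$ is Lipschitz, and its squared speed is almost everywhere at most $e^{2c\tau}\big(1+2(R\circ\beta)'\tau'+\tau'^2\big)$. That estimate is local, and the flow preserves $\{R\ge\alpha/2\}$, so concavity is only needed near this set. Since $\sqrt{1+z}\le1+z/2$,
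\begin{equation}\label{eq:push}
\operatorname{length}(\beta^\tau)\le\int e^{c\tau}\Big(1+(R\circ\beta)'\tau'+\tfrac12\tau'^2\Big)\,ds .
\end{equation}
The integrand is positive, because $|(R\circ\beta)'|\le1$.

\section{The graded cut locus}

\subsection{The defect is Lipschitz}

Let $t\ge\alpha$ and $\lambda\le\xi\le2\lambda$, so that $t\ge2\xi$. Then $q=\sn\xi/\sn t\le1/(2\cs\xi)$. From $\partial_\xi\sigma=\sigma^3q^2\cs\xi/\sn\xi$ we get
\[
1\le\sigma\le\frac2{\sqrt3},\qquad \frac{\lambda^2}{\sn^2t}\le\lambda\,\partial_\xi\sigma\le\frac25 .
\]
For $r=b-a>0$ and $\xi=\lambda+\lambda\omega(r)$, differentiating \eqref{eq:W} gives
\begin{equation}\label{eq:dW}
\partial_aW=-\sigma(a,\xi)-\Gamma,\qquad \partial_bW=\sigma(b,\xi)+\Gamma,\qquad
\Gamma=\omega'(r)\int_a^b\lambda\,\partial_\xi\sigma(t,\xi)\,dt .
\end{equation}
Now $r\omega'(r)=\frac12(1+er)^{-1}(\Lg r)^{-3/2}$. Hence
\begin{equation}\label{eq:Gamma}
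0<\Gamma\le\tfrac15,\qquad\text{and}\qquad \Gamma\ge C^{-1}(\Lg r)^{-3/2}\quad\text{if } b\le R_{\max}.
\end{equation}
In particular $W$ is $2$-Lipschitz in each variable.

\begin{lemma}\label{lem:lip}
In any metric pair, $G$ is $3$-Lipschitz. If $x\sim y$ in an $\eps$-relation, then $|G(x)-G_Y(y)|\le5\eps$.
\end{lemma}

\begin{proof}
The expression $(\alpha-a)_++W(\max(a,\alpha),\max(b,\alpha))$ is $2$-Lipschitz in $a$ and in $b$. For the first claim, use that $R$ and $d(\cdot,y)$ are $1$-Lipschitz. For the second, match the points in the two suprema by the relation. The errors are $2\eps$, $2\eps$ and $\eps$.
\end{proof}

\subsection{The flow enters the graded cut locus quickly}

From now on $(X,K)$ is an Alexandrov pair with $R\le R_{\max}$.

\begin{lemma}\label{lem:comp}
Let $\lambda\le\xi\le2\lambda$ and $R(x)\ge\alpha$. Then $\F(x)\ge\xi$ if and only if $v(x)\sigma(R(x),\xi)\le1$. In that case every $y$ with $R(y)\ge R(x)$ satisfies
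\[
\int_{R(x)}^{R(y)}\sigma(t,\xi)\,dt\le d(x,y).
\]
\end{lemma}

\begin{proof}
The equivalence is a rearrangement of the definition of $\F$. Define $S(t)>0$ by $t^2=\xi^2+S^2$ if $\kappa=0$, and by $\cosh t=\cosh\xi\cosh S$ if $\kappa=1$. Then $S'(t)=\sigma(t,\xi)$ and $\sn t/\sigma(t,\xi)=\cs\xi\,\sn S(t)$. With $S_x=S(R(x))$, the hypothesis reads $v(x)\sn R(x)\le\cs\xi\,\sn S_x$. So \eqref{eq:comp} gives $R(y)^2\le\xi^2+(S_x+r)^2$ or $\cosh R(y)\le\cosh\xi\cosh(S_x+r)$, respectively. In both cases $S(R(y))\le S_x+r$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $R(x)\ge\alpha$ and $G(x)\le g$, where $g>0$, then $\Phi_t(x)\in A$ for all $t\ge C\,g\,(\Lg g)^{3/2}$. Here $C$ depends only on $\lambda$ and $R_{\max}$. In particular $\Phi_t(A)\subset A$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $y\in X$ and consider the Lipschitz function
\[
h(t)=W(R(x_t),\bar R(y))-d(x_t,y),\qquad h(0)\le g .
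\]
Suppose that $h(t)>0$. Put $a=R(x_t)$, $b=\bar R(y)$, $r=b-a$ and $\xi=\lambda+\lambda\omega(r)$. Then $2r\ge W(a,b)\ge h(t)>0$, and so $b=R(y)$. The inequality of Lemma \ref{lem:comp} fails for $x_t$, $y$ and $\xi$. Therefore $v=v(x_t)$ satisfies $v\,\sigma(a,\xi)>1$, and in particular $v^2\ge\frac34$. By \eqref{eq:dW} and \eqref{eq:Gamma}, for almost every such $t$,
\[
h'\le-v^2\big(\sigma(a,\xi)+\Gamma\big)+v\le-\tfrac34\Gamma\le-C^{-1}(\Lg h)^{-3/2}.
\]
In the last step we used $\Lg r\le\Lg(h/2)\le2\Lg h$. Thus $h_+$ does not increase, and it vanishes from the time $C\int_0^g(\Lg u)^{3/2}du$ on. Since $\Lg(ug)\le(1+\log(1/u))\Lg g$ for $u\le1$, this time is at most $Cg(\Lg g)^{3/2}$. The bound does not depend on $y$. Letting $g\to0$ gives the last claim.
\end{proof}

\subsection{The homotopy type}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The set $A$ is closed and contained in the bounded set $K^c$, so it is compact. It shrinks as $\alpha$ grows. It also shrinks as $\lambda$ grows, because $W$ increases with $\lambda$. If $\F(x)\ge2\lambda$ and $R(x)\ge\alpha$, then Lemma \ref{lem:comp} with $\xi=2\lambda$ gives $G(x)=0$. If $x\in A$, then
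\[
d(x,y)\ge\int_{R(x)}^{R(y)}\sigma(t,\lambda)\,dt\qquad\text{whenever }R(y)\ge R(x).
\]
Letting $y\to x$ gives $v(x)\sigma(R(x),\lambda)\le1$, that is, $\F(x)\ge\lambda$.

The defect is bounded. By Lemma \ref{lem:descent}, the flow preserves $A$ and maps $\{R\ge\alpha\}$ into $A$ after a fixed time. So the inclusion of $A$ in $\{R\ge\alpha\}$ is a homotopy equivalence.

Suppose that there is no critical point with $0<R\le\alpha$. Then $v$ has a positive lower bound on each compact shell $\{a\le R\le\alpha\}$ with $a>0$. Hence there is a continuous function $\tau\ge0$ on $K^c$ with $R(\Phi_{\tau(x)}(x))\ge\alpha$. The homotopy $\Phi_{u\tau(x)}(x)$, $u\in[0,1]$, preserves $\{R\ge\alpha\}$. So this set is homotopy equivalent to $K^c$ by inclusion.
\end{proof}

\subsection{Pushing nearby paths into the graded cut locus}

In the rest of this section and in the next two, Assumption \ref{ass} is in force.

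\begin{proposition}\label{prop:attract}
There is $C_1\ge1$ such that, for $0<\eps\le1/e$ and $\eps\le g\le w$, the following holds with
\[
\Lambda=C_1\lne^{3/2}.
\]
If $G(x)\le g$, then $R(x)\ge\alpha/2$ and $\Phi_t(x)\in A$ for all $t\ge\Lambda g$. If a path of length $L$ in $\{G\le g\}$ joins $a_1,a_2\in A$, then
\begin{equation}\label{eq:pushA}
d_A(a_1,a_2)\le2\Lambda g+e^{c\Lambda g}L .
\end{equation}
\end{proposition}

\begin{proof}
We have $R(x)\ge\alpha-g\ge\alpha-w$. Along the trajectory, $R$ grows at rate at least $\mu^2$ until it reaches $\alpha$. So at time $g/\mu^2$ we have $R\ge\alpha$, and $G\le4g/\mu^2$ by Lemma \ref{lem:lip}. Now apply Lemma \ref{lem:descent}, noting that $\Lg(4g/\mu^2)\le\Lg\eps\le2\lne$.

For \eqref{eq:pushA}, push the path for the constant time $\Lambda g$ and apply \eqref{eq:push}. Then join its ends to $a_1$ and $a_2$ by their trajectories, which lie in $A$. This is the pushed path of \cite{LW}.
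\end{proof}

A geodesic of length at most $w/3$ between points of $A$ lies in $\{G\le w\}$. By \eqref{eq:pushA}, its ends are at bounded intrinsic distance from each other. Since $A$ is compact, it follows that \emph{if $A$ is connected, it has finite geodesic diameter}. Compactness also shows that any two points at finite intrinsic distance are joined by a shortest path in $A$.

\section{Shortest paths in the graded cut locus are almost straight}

In this section $\gamma:[0,L]\to A$ is a unit speed shortest path in $A$, with $L>0$. The number $\eps$ is small, and $\Lambda$ is as in Proposition \ref{prop:attract}. The \emph{deficit} of an interval $I=[s_1,s_2]\subset[0,L]$ is
\[
\Delta(I)=(s_2-s_1)-d(\gamma(s_1),\gamma(s_2)).
\]
It is non-negative and increases with $I$. We write $\Delta_s(\ell)=\Delta([s-\ell,s+\ell])$.

\subsection{A path with small deficit is near its chords}

On a positively curved space two geodesics with the same ends can be far apart. The next lemma says that this does not happen when one of them almost extends in both directions.

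\begin{lemma}\label{lem:lens}
Let $0<\ell\le1$ and $\delta>0$, and let $\beta:[0,3\ell]\to X$ be $1$-Lipschitz with $d(\beta(0),\beta(3\ell))\ge3\ell-\delta$. If
\[
d(\beta(\ell),z)+d(z,\beta(2\ell))\le\ell+\delta,
\]
then $z$ is within $C(\sqrt{\ell\delta}+\delta)$ of the image of $\beta$. The constant is absolute.
\end{lemma}

\begin{proof}
Let $a,x,y,b$ be the values of $\beta$ at $0,\ell,2\ell,3\ell$. By symmetry we may assume that $t=d(x,z)\le(\ell+\delta)/2$. If $t\le2\delta$ we are done. Otherwise $\delta<\ell/3$ and $t<2\ell/3$. Put $z'=\beta(\ell+t)$ and $t'=d(x,z')$. The hypothesis on $\beta$ and the triangle inequality give
\[
\ell-\delta\le d(a,x)\le\ell,\qquad t-\delta\le t'\le t,\qquad d(a,z')\ge\ell+t-\delta,
\]
\[
d(a,z)\ge d(a,b)-d(b,y)-d(y,z)\ge\ell+t-2\delta .
\]
So in each of the triangles $axz$ and $axz'$, the two sides $p,q$ at $x$ lie in $[t/2,1]$, and the third side is at least $p+q-2\delta$. The hyperbolic comparison angle $\psi$ at $x$ therefore satisfies
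\[
\sinh p\,\sinh q\,(1+\cos\psi)\le2\delta\sinh(p+q).
\]
Hence $1+\cos\psi\le C\delta/t$ and $\pi-\psi\le C\sqrt{\delta/t}$. The three comparison angles at $x$ add up to at most $2\pi$, so the comparison angle $\psi'$ of $zxz'$ is at most $C\sqrt{\delta/t}$. Finally
\[
\tfrac12\big(d(z,z')^2-(t-t')^2\big)\le\cosh d(z,z')-\cosh(t-t')=\sinh t\,\sinh t'\,(1-\cos\psi')\le Ct\delta .
\]
Thus $d(z,z')^2\le\delta^2+C\ell\delta$.
\end{proof}

\subsection{The bending measure}

Let $U=R\circ\gamma$. For a smooth $\varphi\ge0$ with compact support in $(0,L)$ and $t>0$, the path $\gamma^{t\varphi}$ lies in $A$ and has the same ends as $\gamma$. Its length is therefore at least $L$. Letting $t\to0$ in \eqref{eq:push} gives $\int(c\varphi+U'\varphi')\ge0$. So $U''\le c$ as a distribution on $(0,L)$. This is Petrunin's proof of the Lieberman lemma \cite[\S2.3]{P2}.

Since $|U'|\le1$, the positive measure $c\,ds-U''$ has mass at most $cL+2$. Define a measure on $[0,L]$, with unit atoms at the ends, and its maximal function:
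\[
\nu=|U''|+c\,ds+\delta_0+\delta_L,\qquad
m(s)=\sup_{r>0}\frac{\nu([s-r,s+r])}{r}\quad(0<s<L).
\]
The mass of $\nu$ is $\|\nu\|\le4+3cL$, and
\begin{equation}\label{eq:mlow}
m(s)\ge1,\qquad m(s)\ge\frac1{\min(s,L-s)} .
\end{equation}
By the Hardy-Littlewood weak type inequality, the set $\{m>t\}$ has length at most $C\|\nu\|/t$. Hence
\begin{equation}\label{eq:mint}
\int_0^L\sqrt m\,ds\le\int_0^\infty\min\big(L,\,C\|\nu\|/t^2\big)\,dt\le C(1+L).
\end{equation}

\subsection{The deficit is cubic}

A smooth curve with curvature $k$ has deficit of order $k^2\ell^3$ on an interval of length $\ell$. The next lemma shows that $m$ plays the role of $k$.

\begin{lemma}\label{lem:cubic}
There is $C_2$ such that, whenever $\ell>0$ and $[s-\ell,s+\ell]\subset[0,L]$,
\begin{equation}\label{eq:cubic}
\Delta_s(\ell)\le C_2\Lambda^6m(s)^2\ell^3+2\eps .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ with $m=m(s)<\infty$. Let $C_3\ge1$ be an absolute constant, specified below, and put $M=200\,C_3^2\Lambda^2/w$.

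The bound $\Delta_s(\ell)\le2\ell$ proves \eqref{eq:cubic} if $\ell\le\eps$. It also proves it, for $C_2$ large, if $(M+1)m\ell\ge1$, since then $2\ell\le2(M+1)^2m^2\ell^3$. So assume that
\[
\eps<\ell<\frac1{(M+1)m}.
\]
By \eqref{eq:mlow}, the interval $J=[s-(M+1)\ell,\,s+(M+1)\ell]$ lies in $(0,L)$, and $\ell<1/M$. We show that \eqref{eq:cubic} for $3\ell$ implies \eqref{eq:cubic} for $\ell$. This suffices, because finitely many triplings lead to the case $(M+1)m\ell\ge1$.

\emph{The chord is near $A$.} Put $\delta=\Delta_s(3\ell)+\eps$, so that $\eps\le\delta\le7\ell$. Choose a geodesic of $X$ from $\gamma(s-\ell)$ to $\gamma(s+\ell)$, and call it the chord. Apply Lemma \ref{lem:lens} to $\gamma|_{[s-3\ell,s+3\ell]}$, and then Lemma \ref{lem:lip}. For a suitable absolute $C_3\ge1$, we find that
\[
G\le g:=C_3\sqrt{\ell\delta}\qquad\text{on the chord.}
\]
We have $\eps\le g\le3C_3/M\le w$. By Proposition \ref{prop:attract}, the flow takes the chord into $A$ in time $T=\Lambda g$.

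\emph{A competitor.} Let $\beta$ be the unit speed path obtained from $\gamma|_J$ by replacing $\gamma|_{[s-\ell,s+\ell]}$ with the chord. Its length is $|J|-\Delta_s(\ell)$. Let $\tau$ increase linearly from $0$ to $T$ on the first part of $\beta$, which has length $M\ell$. Let $\tau$ equal $T$ on the chord, and decrease linearly to $0$ on the last part. Then $\beta^\tau$ lies in $A$ and has the same ends as $\gamma|_J$, so its length is at least $|J|$.

In \eqref{eq:push} we have $\int\frac12\tau'^2=T^2/(M\ell)$. The integral $\int(R\circ\beta)'\tau'$ is $T$ times the difference between the averages of $U'$ over the first and last parts. It is therefore at most $T\,|U''|(J)$. Hence
\[
|J|\le e^{cT}\Big(|J|-\Delta_s(\ell)+\frac{T^2}{M\ell}+T\,|U''|(J)\Big).
\]
Since $1-e^{-cT}\le cT$, this gives
\[
\Delta_s(\ell)\le\frac{T^2}{M\ell}+T\,\nu(J)
\le\frac{\delta}{200}+C_3\Lambda(M+1)\,m\,\ell^{3/2}\,\delta^{1/2}.
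\]

\emph{The induction.} By the inequality $xy\le x^2/200+50y^2$,
\[
\Delta_s(\ell)\le\frac{\delta}{100}+50\,C_3^2\Lambda^2(M+1)^2m^2\ell^3 .
\]
For $C_2$ large, the last term is at most $\frac12C_2\Lambda^6m^2\ell^3$. By \eqref{eq:cubic} for $3\ell$, we have $\delta\le27C_2\Lambda^6m^2\ell^3+3\eps$. As $\frac{27}{100}+\frac12<1$, \eqref{eq:cubic} follows for $\ell$.
\end{proof}

\subsection{Approximation by a polygon with few sides}

\begin{proposition}\label{prop:polygon}
For $\eps\le\eps_0$ there is a subdivision $0=s_0<\dots<s_N=L$ with
\[
N\le C(1+L)\,\eps^{-1/3}\lne^2
\]
and with the following property. If, for some $j$, a point $z\in X$ satisfies
\begin{equation}\label{eq:excess}
d(\gamma(s_j),z)+d(z,\gamma(s_{j+1}))\le d(\gamma(s_j),\gamma(s_{j+1}))+6\eps,
\end{equation}
then $z$ is within $\rho/4$ of the image of $\gamma$.
\end{proposition}

\begin{proof}
Put $\eta=\eta_0\,\eps^{1/3}\lne^{-2}$, where $\eta_0\le1$ is a small constant. Cut $[0,L]$ into $N=\lceil\eta^{-1}\int_0^L\sqrt m\,\rceil$ intervals, on each of which the integral of $\sqrt m$ is at most $\eta$. The bound on $N$ follows from \eqref{eq:mint}.

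Let $I=[s_j,s_{j+1}]$ have length $\ell$. Then $\ell\le\eta$, and some interior point $s$ of $I$ has $m(s)\ell^2\le\eta^2$. Let $z$ satisfy \eqref{eq:excess}.

If $[s-2\ell,s+2\ell]\not\subset[0,L]$, then $m(s)\ge1/(2\ell)$ by \eqref{eq:mlow}. So $\ell\le2\eta^2$, and $d(z,\gamma(s_j))\le2\eta^2+6\eps\le\rho/4$ for small $\eps$.

Otherwise the concentric interval $3I$ lies in $[s-2\ell,s+2\ell]\subset[0,L]$. Put $\delta=\Delta(3I)+6\eps$. Lemma \ref{lem:cubic} gives
\[
\ell\delta\le8C_2\Lambda^6m(s)^2\ell^4+8\ell\eps\le8C_2\Lambda^6\eta^4+8\eta\eps .
\]
Since $\Delta(3I)\le\min(3\ell,\delta)$, we also have $\delta\le\sqrt{3\ell\delta}+6\eps$. By Lemma \ref{lem:lens}, the distance from $z$ to $\gamma$ is at most
\[
C\big(\Lambda^3\eta^2+\sqrt{\eta\eps}+\eps\big)\le C\big(C_1^3\eta_0^2\,\rho+\eps^{2/3}\big).
\]
This is at most $\rho/4$ if we take first $\eta_0$ and then $\eps_0$ small enough.
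\end{proof}

\section{Stability under Gromov-Hausdorff perturbation of the ambient space}

We abbreviate $E=\eps^{2/3}\lne^2$ and $\theta=\eps\lne^2$. We take $\eps_0$ so small that $3\rho\le w$, $11\Lambda\eps\le\theta$ and $30\theta\le\rho$.

\subsection{Reconstruction from an arbitrary metric space}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
If $a\in A$ and $a\sim y$, then $G_Y(y)\le5\eps$ by Lemma \ref{lem:lip}, so $y\in V$. If $y\in V$ and $x\sim y$, then $G(x)\le11\eps$. By Proposition \ref{prop:attract}, $x$ is within $11\Lambda\eps$ of $A$. This proves (1).

For (2), let $a_i\in A$ be $\theta$-close to $y_i\in V$. Write $d_A$ and $\hat d$ for the two distances to be compared.

\emph{From the graph to $A$.} Take an edge path $y_1=z_0,\dots,z_k=y_2$ of total weight $\hat L$, and choose points $p_j\sim z_j$. Join consecutive $p_j$ by geodesics. Their total length is at most $\hat L$. If $p$ lies on the geodesic from $p_j$ to $p_{j+1}$ and $p\sim z$, then
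\[
d(z_j,z)+d(z,z_{j+1})\le d(p_j,p_{j+1})+2\eps\le d(z_j,z_{j+1})+3\eps .
\]
So $z\in Z(z_j,z_{j+1})$, which gives $G_Y(z)\le2\rho$ and $G(p)\le3\rho$. Add geodesics from $a_1$ to $p_0$ and from $p_k$ to $a_2$. They have length at most $2\theta$, so $G\le6\theta\le3\rho$ on them. Now apply \eqref{eq:pushA} with $g=3\rho$. Since $\Lambda\rho=C_1E$, we obtain
\begin{equation}\label{eq:lower}
d_A\le\hat d+CE\,(1+\hat d).
\end{equation}

\emph{From $A$ to the graph.} Suppose that $L=d_A$ is finite, and let $\gamma$ be a shortest path in $A$ from $a_1$ to $a_2$. Take the subdivision of Proposition \ref{prop:polygon}, or $N=0$ if $L=0$. Choose $z_j\sim\gamma(s_j)$. These points are vertices. If $z\in Z(z_j,z_{j+1})$ and $p\sim z$, then $p$ satisfies \eqref{eq:excess}. Hence $G(p)\le3\rho/4$ and $G_Y(z)\le3\rho/4+5\eps\le\rho$. So consecutive $z_j$ are equal or adjacent, and $\hat d(z_0,z_N)\le L+2N\eps$.

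We have $d(y_1,z_0)\le2\theta$. So $Z(y_1,z_0)$ lies within $5\theta$ of $z_0$, and on it $G_Y\le5\eps+15\theta\le\rho$. Thus $y_1$ and $z_0$ are equal or adjacent, and $\hat d(y_1,z_0)\le3\theta$. The same holds at the other end. Therefore
\begin{equation}\label{eq:upper}
\hat d\le d_A+CE\,(1+d_A).
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} prove (2).
\end{proof}

\subsection{Comparison of two Alexandrov pairs}

We first check that Assumption \ref{ass} survives the perturbation. This is a version of the stability of the critical function \cite{CCL}.

\begin{lemma}\label{lem:reg}
For $\eps\le\eps_0$, an Alexandrov pair $(X',K')$ that is $\eps$-related to $(X,K)$ satisfies Assumption \ref{ass} with the parameters $\mu/2$, $w/2$ and $R_{\max}+1$.
\end{lemma}

\begin{proof}
A maximum point of $R$ is critical, so $\max R>\alpha+w$. This gives the bounds on $\max R'$. Put $r=\min(w/4,\mu/(8c))$. Let $|R'(x')-\alpha|\le w/2$ and $x\sim x'$, so that $|R(x)-\alpha|\le3w/4$. Follow the trajectory of $x$ for an arc length $r$. It stays in $\{|R-\alpha|\le w\}$ and ends at a point $y$ with $R(y)\ge R(x)+\mu r$. Choose $y'$ with $y\sim y'$. Then $d(x',y')\le r+\eps$, and a geodesic from $x'$ to $y'$ stays in $\{R'>\alpha/4\}$. By concavity,
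\[
\mu r-2\eps\le R'(y')-R'(x')\le v'(x')(r+\eps)+\tfrac c2(r+\eps)^2 .
\]
For small $\eps$ this forces $v'(x')\ge\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $Y=X'$ and an admissible graph on it. Its vertex set contains $A'$. By Lemma \ref{lem:reg}, Theorem \ref{thm:rec} applies to this graph twice: for $(X,K)$ with the given relation, and for $(X',K')$ with the identity relation.

Each $a'\in A'$ is a vertex, so some $a\in A$ is $C\eps\lne^{3/2}$-close to it. Conversely, let $a\in A$ and $a\sim y$. Then $y$ is a vertex, so it is within $C\eps\lne^{3/2}$ of some $a'\in A'$. It follows that $a$ is $(C\eps\lne^{3/2}+\eps)$-close to $a'$. This proves (1).

For (2), the distances $d_A$, $\hat d$ and $d_{A'}$ are finite simultaneously. When they are finite,
\[
|d_A-\hat d|\le CE(1+d_A),\qquad |d_{A'}-\hat d|\le CE(1+d_{A'}).
\]
For small $\eps$ these imply $1+d_{A'}\le2(1+d_A)$, and (2) follows.

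If $\{R\ge\alpha\}$ is connected, so is $A$ by Theorem \ref{thm:top}, and hence $D<\infty$. The first bound in (3) follows from (1) and (2).

Finally, let $\sim$ be a $(1+\eps)$-bi-Lipschitz bijection, and use it to identify $X$ with $X'$. Let $a_i$ and $a_i'$ be related as in (1). A path in $A'$ from $a_1'$ to $a_2'$ lies in $\{G\le5\eps\}$, and its length in $X$ is at most $1+\eps$ times its length in $X'$. Extend it to $a_1$ and $a_2$ by geodesics of $X$, and apply \eqref{eq:pushA} with $g=C\eps\lne^{3/2}$. This gives $d_A\le d_{A'}+C(1+d_{A'})\,\eps\lne^3$. The same argument applies with the two pairs exchanged, which completes the proof.
\end{proof}

\section{Optimality}

In both examples the medial axis is a closed connected manifold. \emph{Its only pruning is then the whole medial axis}, because the inclusion of a proper subset factors through the complement of a point and so misses the fundamental class mod $2$. We also use that $d_{GH}$ is at least the difference of the diameters.

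\subsection{No pruning has an exponent larger than $2/3$}

The idea is to round the rim of a doubled disc. This shortens the rim by an amount of order $\eta$. Shortest paths leave the rim so quickly that distances change only by $O(\eta^{3/2})$.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $f_0(r)=1-|r-1|$. Fix an even, non-negative, smooth mollifier supported in $[-1,1]$. For small $\eta>0$, let $f_\eta$ be the convolution of $f_0$ with this mollifier rescaled to $[-\eta,\eta]$. Then $f_\eta$ is smooth, concave and symmetric about $r=1$. It satisfies $f_\eta\le f_0$, with equality for $|r-1|\ge\eta$. On the band $B=\{|r-1|\le\eta\}$ we have $f_\eta\ge1-\eta$. Moreover $f_\eta(1)=1-b\eta$ for a fixed $b>0$.

Consider the metrics
\[
g_\eta=dr^2+f_\eta(r)^2g_{S^{n-1}},\qquad 0\le r\le2,
\]
on $S^n$. For $\eta>0$ they are smooth and have $\sec\ge0$, while $g_0$ is the doubled flat unit ball. We claim that their distance functions satisfy
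\begin{equation}\label{eq:32}
0\le d_0-d_\eta\le C\eta^{3/2}.
\end{equation}

The first inequality is clear. For the second, let $\gamma$ be a unit speed shortest path for $g_\eta$. By rotational symmetry we may take $n=2$, with angular coordinate $\phi$. The metrics agree outside $B$, and $f_0/f_\eta\le1+2\eta$ on $B$. So it is enough to show that $\gamma$ spends a time $O(\sqrt\eta)$ in $B$. Let $k=f_\eta^2|\dot\phi|$ be the Clairaut constant, so that $\dot r^2=1-k^2/f_\eta^2$. If $k=0$, then $\gamma$ runs along meridians and has the same length in both metrics. We may therefore assume that $k>0$ and that $\gamma$ meets $B$.

Suppose that $k\le1-2\eta$. In $B$ we then have $\dot r^2\ge1-k/f_\eta\ge\eta$. The normal component of the Killing field $\partial_\phi$ along $\gamma$ is a non-zero Jacobi field of length $f_\eta|\dot r|$. Since $\gamma$ is minimizing, this field has at most one interior zero. So $\gamma$ consists of at most two arcs on which $r$ is monotone, and it spends a time at most $4\sqrt\eta$ in $B$.

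Suppose that $k>1-2\eta$. Then $f_\eta>1-2\eta$ and $|r-1|<2\eta$ along all of $\gamma$. Let $\psi\in[0,\pi]$ be the angular distance between its ends. Its length $L$ is at least $(1-2\eta)\psi$. In the doubled disc, join both ends by straight segments to the point of the rim at the middle angle. Each segment has squared length at most $4\eta^2+4\sin^2(\psi/4)$. Since $d_\eta\le d_0$,
\[
(1-2\eta)^2\psi^2\le L^2\le16\eta^2+16\sin^2(\psi/4)\le16\eta^2+\psi^2-\psi^4/100 .
\]
Hence $\psi^4/100\le16\eta^2+4\eta\psi^2$. This gives $\psi^2\le C\eta$ and $L\le C\sqrt\eta$, and \eqref{eq:32} is proved.

Now pass to the quotient $\R P^n$ by the isometry $(r,u)\mapsto(2-r,-u)$, and let $p$ be the image of the poles. The estimate \eqref{eq:32} passes to the quotient. For every $\eta$ we have $R=\min(r,2-r)$, and $v=1$ on $\{0<R<1\}$. The medial axis is the image of the equator. It is a round $\R P^{n-1}$ of geodesic diameter $\frac\pi2(1-b\eta)$. Take $g=g_\eta$ and $g'=g_{\eta/2}$, with $C\eta^{3/2}=\eps$. The identity is an $\eps$-relation, and the two diameters differ by $\pi b\eta/4=c_0\eps^{2/3}$.
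\end{proof}

\subsection{A lower bound on the Ricci curvature is not enough}

Here we lengthen the core of a tube, on scales so small that no shortest path needs to use it. Doubly warped products in which a circle factor shrinks away from the core are a known source of singular Ricci limits; see Pan and Wei \cite{PW}.

\begin{proof}[Proof of Theorem \ref{thm:ric}]
For $j\ge3$, let $\phi_j$ be the convolution of $t\mapsto(1+t/j)_+$ with the mollifier above. It is smooth, convex and non-negative, with $0\le\phi_j'\le\frac13$. It vanishes for $t\le-j-1$ and equals $1+t/j$ for $t\ge1-j$. On the ball $\{r\le2\}\subset\R^3$ put
\[
f_j=e^{-\phi_j(\log r)},\qquad h_j=dr^2+r^2f_j^2\,g_{S^2}.
\]
These are smooth, since $f_j=1$ near the origin. Away from the origin they converge, locally smoothly, to $e^{-1}$ and $h_\infty=dr^2+e^{-2}r^2g_{S^2}$. Regard the ball as a subset of $S^3$, and extend $h_\infty$ to a smooth metric on $S^3$ minus the origin. Using a fixed cutoff function on $\{1\le r\le2\}$, interpolate $(h_j,f_j)$ to $(h_\infty,e^{-1})$, and extend by the latter to the rest of $S^3$. On $S^3\times\R/2\pi\mathbb Z$ define
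\[
g_j=h_j+f_j^2\,d\vartheta^2,\qquad g_j'=h_j+e^{-2}d\vartheta^2,
\]
and let $K$ be the complement of the tube $\{r<1\}$.

On $K$ both sequences converge smoothly, so their curvatures are uniformly bounded there. In the tube write $p=\phi_j'(\log r)$ and $q=\phi_j''(\log r)$. The standard formulas for doubly warped products show that the eigenvalues of $r^2\Ric(g_j)$, in the radial, circle and sphere directions, are
\[
p-3p^2+3q,\qquad p-3p^2+q,\qquad q+2p(1-p)+f_j^{-2}-(1-p)^2 .
\]
They are non-negative, because $0\le p\le\frac13$, $q\ge0$ and $f_j\le1$. The sectional curvatures of $h_j$ in the tube are $(q+p-p^2)/r^2$ and $(f_j^{-2}-(1-p)^2)/r^2$, so $\Ric(g_j')\ge0$ there as well. The bounds on volume and diameter are clear, since $e^{-1}\le f_j\le1$ in the tube.

We show that $d_{g_j}-d_{g_j'}\to0$ uniformly. Since $f_j\ge e^{-1}-o(1)$ everywhere, we have $d_{g_j}\ge d_{g_j'}-o(1)$. For the converse, fix $r_0\in(0,1)$. Outside $\{r<r_0\}$, $f_j\to e^{-1}$ uniformly. If a shortest path for $g_j'$ meets $\{r\le r_0\}$, consider the part between its first and last visits. Let $\psi\le\pi$ be the angular distance in $\vartheta$ between the ends of this part. As $g_j'$ is a product metric, this part has $g_j'$-length at least $\psi/e$. Replace it by a path that goes radially to $\{r=r_0\}$, then along the sphere, then along the circle, and radially back. The new part has $g_j$-length at most $(2+\pi)r_0+f_j(r_0)\psi$. Hence $d_{g_j}\le d_{g_j'}+6r_0+o(1)$, and $r_0$ is arbitrary.

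For all these metrics, $R=1-r$ in the tube, $v=1$ on $\{0<r<1\}$, and the medial axis is the core circle $\{r=0\}$. So the identity is an $\eps_j$-relation with $\eps_j\to0$. The core has geodesic diameter $\pi$ for $g_j$ and $\pi/e$ for $g_j'$, and $\pi-\pi/e>1$.
\end{proof}

\end{document}
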